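\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*,label=(\arabic*)}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spf}{\mathrm{Sp}^{\mathrm{fin}}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Htr}{\mathcal H^{\mathrm{tr}}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\oS}{S}
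\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Homology theories with transfers are $\K(\bS)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify homology theories with coherent transfers of Euler characteristic type. Finite posets with boundary, their locally acyclic fibrations, and the squares that are cartesian up to an acyclic map form a double category. We show that the homology theories defined on its span $\infty$-category are precisely the modules over the algebraic $K$-theory of the sphere spectrum. If acyclicity is measured rationally, one obtains the modules over $\K(\bQ)$. No additivity axiom is imposed on the transfers. The proof rests on a universal property of the $K$-theory of a single stable $\infty$-category $\C$: it is the best approximation, by a homology theory, to the space of $\C$-valued diagrams on a finite poset.
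\end{abstract}
\maketitle

\section{Introduction}

A homology theory is covariant in all maps, and the transfer of Becker and Gottlieb \cite{BG} makes it contravariant in fibre bundles with compact fibres. Base change ties the two functorialities together. A coherent system of transfers should therefore be a functor on a span category, and one may ask for a classification of these functors. For finite coverings this is the subject of Quillen's transfer conjecture, whose coherent form leads to $E_\infty$-spaces \cite[Appendix C]{BH}, \cite[Chapter 10]{ADH}.

Fibres of positive dimension bring in algebraic $K$-theory. Dwyer, Weiss and Williams \cite{DWW} refined the Euler characteristic of a bundle of compact topological manifolds to a class with coefficients in $A(*)=\K(\bS)$. It was also discovered recently that the Becker--Gottlieb transfers of general fibrations with finite fibres fail to compose \cite{LMN,NS}, and that Whitehead torsion is a source of this failure \cite{LMN}.

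Our first aim is to carry out the classification in the combinatorial setting. The answer is that transfers amount to a $\K(\bS)$-module structure. This characterizes the ring spectrum $\K(\bS)$ by a universal property that mentions neither cofibre sequences of modules nor group completion. The statement uses the span category of a double category in which composable spans have many fillers, as introduced by Raptis and Steimle \cite{RS}.

Our second aim is to explain why $K$-theory appears. The known universal properties of $K$-theory characterize a functor on all stable or Waldhausen categories, and they assume additivity. We characterize the spectrum $\K(\C)$ for one category $\C$ at a time, and additivity comes out as a consequence.

\medskip

Here are the definitions. A \emph{pair} $X$ is a finite poset with an upward closed subset $\partial X$. The complement $X^\circ$ is its \emph{interior}. The basic example is the poset of simplices of a finite simplicial complex, ordered by reverse inclusion, together with a subcomplex. A map of pairs $f\colon X\to Y$ is \emph{acyclic} if $\{x : f(x)\le y\}$ has the integral homology of a point for every $y\in Y^\circ$. We consider the following double category $\D$, described fully in Section \ref{sec:def}.
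\begin{itemize}[leftmargin=*]
\item The objects are the pairs, and the vertical morphisms are the maps of pairs.
\item The horizontal morphisms are the \emph{submersions}: cocartesian fibrations that preserve interiors and have acyclic transition maps.
\item The squares are the maps of cocartesian fibrations that are acyclic on each fibre.
\end{itemize}
A \emph{homology theory with transfers} is a functor $h\colon\Span(\D)\to\Sp$ whose covariant part is a homology theory. By the span-squares adjunction \cite[Theorem 1.1]{RS}, such a functor consists of the maps $f_*$, a transfer $h(V)\to h(Z)$ for each submersion $Z\to V$, and a base change homotopy for each square, all compatible with composition.

\begin{theorem}[The classification of transfers]\label{thm:main}
Evaluation at the point lifts to an equivalence from the $\infty$-category of homology theories with transfers to $\Mod_{\K(\bS)}$.

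More generally, if acyclicity is measured modulo a thick subcategory $\A$ of finite spectra, the same holds with $\K(\Spf/\A)$ in place of $\K(\bS)$. In particular, rational acyclicity gives $\Mod_{\K(\bQ)}$.
\end{theorem}

For a small stable $\infty$-category $\C$ put $\C^X=\Fun(X^\circ,\C)$. This is covariant in the pair $X$ by left Kan extension.

\begin{theorem}\label{thm:linear}
There is a natural transformation
\[\chi\colon(\C^X)^\simeq\longrightarrow\Omega^\infty\bigl(\K(\C)\otimes |X|/|\partial X|\bigr),\]
and it is universal. That is, for every spectrum $M$, composition with $\chi$ identifies $\Hom_\Sp(\K(\C),M)$ with the space of natural transformations $(\C^X)^\simeq\to\Omega^\infty(M\otimes|X|/|\partial X|)$.
\end{theorem}

The two results are linked by Theorem \ref{thm:euler}. It says that $\K(\bS)$ is the universal coefficient spectrum for a degree zero homology class of pairs that is natural under acyclic maps.

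\begin{remark}
A simplicial map always induces a cocartesian fibration of posets of simplices, and the slices of its transition maps model the Milnor fibres. So submersions are the combinatorial form of locally acyclic maps. They include triangulated PL bundles and the inclusions of complements of subcomplexes. Acyclic maps correspond in the same way to Vietoris maps, and they include simple maps. This dictionary is not used in the proofs. We do not treat the analogous classification for smooth or topological bundles.
\end{remark}

\subsection*{Relation to other work}
The closest earlier result is Waldhausen's theorem that the $K$-theory of finite simplicial sets and simple maps is the homology theory with coefficients $A(*)$ \cite[Sections 3.2 and 3.3]{Wal}. Like \cite{DWW}, it produces an $A(*)$-valued Euler class. Lurie's lectures \cite{Lur} develop this theory using constructible sheaves and local acyclicity, and our diagram categories follow that viewpoint. In these works additivity is built in through the $\oS$-construction. To our knowledge, the universality of the Euler class without an additivity hypothesis, and the classification of transfers, are new. The use of retractive objects and of acyclic objects in Section \ref{sec:euler} is modelled on Waldhausen's proof.

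Additivity is also an axiom in the characterization of the Becker--Gottlieb transfer by Becker and Schultz \cite{BS}, and in the universal properties of $K$-theory in \cite{Bar,BGT,Ste}. In the classification of bivariant transformations in \cite{RS2} it is encoded by the cobordism category. The last step in our proof of Theorem \ref{thm:linear} is the usual one from \cite{Bar,BGT,Ste}. The idea that a linearization can make the $\oS$-construction redundant goes back to Dundas and McCarthy \cite{DM}.

Theorem \ref{thm:main} has the same shape as several other descriptions of module categories. Blakey and Keenan \cite{BK} describe modules over Thom spectra by Gysin maps, and modules over effective motivic $K$-theory are described by finite flat transfers in \cite{HJNTY}. The squares in those works are cartesian. Ours are not, and the non-cartesian squares are essential to our argument.

\subsection*{Organization of the paper}
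Section \ref{sec:def} contains the definitions and ends with the statement about Euler classes, Theorem \ref{thm:euler}. In Section \ref{sec:span} we compute the mapping spaces of $\Span(\D)$ and show that transfers survive linearization. Theorem \ref{thm:linear} is proved in Section \ref{sec:add}, and Theorems \ref{thm:euler} and \ref{thm:main} in Section \ref{sec:euler}. Section \ref{sec:app} collects consequences.

\subsection*{Notations and conventions}
From now on, category means $\infty$-category. For double categories and for $\Q$, $\Span$ and $\Sq$ we follow \cite{RS}. Thus $\Span(\D)$ is the category associated to the simplicial space $\Q(\D)$, and \cite[Theorem 1.1]{RS} identifies functors $\Span(\D)\to\mathcal E$ with double functors $\D\to\Sq(\mathcal E)^{\mathrm{op}_2}$. We write $\K$ for connective $K$-theory, without idempotent completion. It is lax symmetric monoidal \cite{Bar2}.

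We fix a thick subcategory $\A\subset\Spf$. It is a tensor ideal, so $\V=\Spf/\A$ is symmetric monoidal, with unit $\one$. The main case is $\A=0$.

All posets are finite and taken from a fixed small model. Let $C(P)\in\V$ be the image of $\Sigma^\infty_+|P|$. We call $P$ \emph{acyclic} if $C(P)\to\one$ is an equivalence. The \emph{slices} of a map $f\colon P\to P'$ are the posets $P_{/y}=f^{-1}(P'_{\le y})$, and $P_y$ denotes the fibre. We use three standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $|P|\simeq\colim_{y\in P'}|P_{/y}|$.
\item\label{P2} Left Kan extension along a cocartesian fibration is computed on the fibres. In particular $|P|\simeq\colim_y|P_y|$ in this case \cite{Tho}.
\item\label{P3} A cover of a poset by two downward closed subsets, or by two upward closed subsets, realizes to a homotopy pushout.
\end{enumerate}
We write $\int$ for the Grothendieck construction and $I=\{a\ge m\le b\}$. By \ref{P2}, the poset $\int(P_a\leftarrow P_m\to P_b)$ over $I$ models the homotopy pushout. Finally, if $u$ is a left adjoint, then $u\op$ is cofinal.

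\section{Homology theories and transfers}\label{sec:def}

\subsection{Linearization}
Let $\cP$ be the category of pairs and order-preserving maps with $f(\partial X)\subset\partial Y$. A poset is viewed as a pair with empty boundary. The product of two pairs has interior $X^\circ\times Y^\circ$. We write $M\otimes X$ for $M\otimes|X|/|\partial X|$, and $X^\vee$ for the dual of $\bS\otimes X$.

A functor $h\colon\cP\to\Sp$ is a \emph{homology theory} if it satisfies three conditions:
\begin{itemize}[leftmargin=*]
\item it inverts the maps inverted by $\bS\otimes-$;
\item it vanishes on pairs with empty interior;
\item each resulting sequence $h(A)\to h(P)\to h(P,A)$ is a cofibre sequence.
\end{itemize}
The functor $M\mapsto M\otimes-$ from spectra to $\Fun(\cP,\Sp)$ has a left adjoint, the \emph{linearization}
\[\Lambda F=\int^{X\in\cP}F(X)\otimes X^\vee .\]
It is the colimit-preserving functor with $\Lambda(\Sigma^\infty_+\Hom_\cP(X,-))=X^\vee$.

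\begin{lemma}\label{lem:homology}
The functor $M\mapsto M\otimes-$ is fully faithful, and its image consists of the homology theories.
\end{lemma}

\begin{proof}
The nerves of $X$ and $\partial X$ have $n$-simplices $\Hom_\cP([n],X)$ and $\Hom_\cP(([n],[n]),X)$. Since $[n]^\vee\simeq\bS$ and $([n],[n])^\vee\simeq0$, the counit $\Lambda(M\otimes-)\to M$ is an equivalence.

For a homology theory $h$, consider the assembly map $h(*)\otimes P\simeq\colim_{[n]\to P}h([n])\to h(P)$ of \cite{WW}. It is an equivalence if $P$ is empty or has a least element. Otherwise $P$ is the union of two smaller upward closed subsets, and both sides send this cover to a pushout. Induction settles the case of posets, and the case of pairs follows by taking cofibres.
\end{proof}

For $\Psi\colon\cP\to\Cat$ we abbreviate $\Lambda(\Sigma^\infty_+|\Psi|)$ to $\Lambda\Psi$. The functor $|\Psi|$ is the left Kan extension of the point along $\int\Psi\to\cP$, so
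\begin{equation}\label{eq:coend}
\Lambda\Psi\simeq\colim_{(X,x)\in(\int\Psi)\op}X^\vee .
\end{equation}
In particular $\Lambda(*)\simeq\emptyset^\vee=0$.

\subsection{The double category of submersions}
A map of pairs $f\colon X\to Y$ is \emph{acyclic} if $X_{/y}$ is acyclic for all $y\in Y^\circ$. By \ref{P1} we have the following cancellation property:
\begin{equation}\label{eq:cancel}
\text{if $f$ is acyclic, then $g$ is acyclic if and only if $gf$ is.}
\end{equation}
The acyclic maps form a wide subcategory $\cL\subset\cP$, with terminal object $(*,*)$.

A \emph{submersion} $p\colon Z\to V$ between pairs is a cocartesian fibration of the underlying posets such that $p(Z^\circ)\subset V^\circ$ and all transition maps $Z_v\to Z_w$ are acyclic. Here the fibres carry the induced boundary. Equivalently, it is a functor $V\to\cL$ whose values on $\partial V$ have empty interior. We write $\Sub(V)$ for the category of these functors. A map of pairs $f\colon V'\to V$ induces a base change functor $f^*\colon\Sub(V)\to\Sub(V')$.

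Consider a commutative square of posets
\begin{equation}\label{eq:square}
\begin{tikzcd}
Z'\ar[r,"p'"]\ar[d,"g"']&V'\ar[d,"f"]\\ Z\ar[r,"p"]&V
\end{tikzcd}
\end{equation}
with $p,p'$ submersions and $f,g$ maps of pairs. It is \emph{exact} if $g$ preserves cocartesian arrows and each $Z'_{v'}\to Z_{f(v')}$ is acyclic. In other words, $Z'\to f^*Z$ is a morphism of $\Sub(V')$.

\begin{lemma}\label{lem:exact}
Let \eqref{eq:square} be exact and let $z\in Z^\circ$. Then $Z'_{/z}\to V'_{/p(z)}$ is a cocartesian fibration with acyclic fibres. In particular, if $f$ is acyclic, so is $g$.
\end{lemma}

\begin{proof}
Since $g$ preserves cocartesian arrows, $Z'_{/z}$ is closed under cocartesian transport along the arrows of $V'_{/p(z)}$. The fibre over $v'$ is the slice at $z$ of the acyclic composite $Z'_{v'}\to Z_{f(v')}\to Z_{p(z)}$. The last claim follows from \ref{P2}, because $p(z)\in V^\circ$.
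\end{proof}

\begin{proposition}
Pairs, maps of pairs, submersions and exact squares form a strict double category $\D$.
\end{proposition}

\begin{proof}
Let $W\to Z\to V$ be submersions and let $v\le w$ in $V$. The transition map $W_v\to W_w$ forms an exact square with the acyclic map $Z_v\to Z_w$. It is therefore acyclic by Lemma \ref{lem:exact}, so submersions compose. The same lemma, applied to the fibres over a point of the last base, shows that exact squares compose horizontally. Vertical composition and identities are clear.
\end{proof}

Let $i\colon\cP\to\Span(\D)$ be the canonical functor. We write $\Htr\subset\Fun(\Span(\D),\Sp)$ for the full subcategory of those $h$ for which $i^*h$ is a homology theory.

\subsection{Diagram categories}\label{sec:diagrams}
Let $\C$ be a small stable category. A map of pairs $f\colon X\to Y$ induces
\[f_!\colon\C^X\to\C^Y,\qquad (f_!F)(y)=\colim_{X_{/y}}F .\]
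This makes sense because $X_{/y}\subset X^\circ$ for $y\in Y^\circ$.

To make the construction coherent, let $\cO\to\cP$ be the category whose objects are $(X,x)$ with $x\in X^\circ$, and whose morphisms $(X,x)\to(Y,y)$ are the maps $f$ with $f(x)\le y$. For a chain $X_\bullet\colon[k]\to\cP$, let
\[\C(X_\bullet)\subset\Fun([k]\times_\cP\cO,\C)\]
consist of the functors that are left Kan extended from $X_0^\circ$. By transitivity of Kan extensions, these are the families $(F_j)$ in which $F_j$ is the pushforward of $F_l$ for all $l\le j$. Hence $\C(X_\bullet)$ is contravariant in $[k]$, and $\C(X_\bullet)\to\C^{X_0}$ is an equivalence.

For any category $\mathcal J$, the first vertex functor $(\Delta_{/\mathcal J})\op\to\mathcal J$ is the localization at the maps preserving the first vertex \cite[Proposition 7.3.15]{Cis}. So the construction descends to a functor $\C^{(-)}$ on $\cP$. Moreover, given $\mathcal J\to\cP$, a functor $F\colon\mathcal J\times_\cP\cO\to\C$ for which all maps $f_!F_j\to F_{j'}$ are equivalences determines a point of $\lim_{\mathcal J}(\C^{(-)})^\simeq$.

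Now take $\C=\V$. A horizontal morphism between two vertical chains in $\D$ induces a map between the posets $[k]\times_\cP\cO$. Restriction along this map preserves the left Kan extension condition, by Lemma \ref{lem:exact} and \ref{P2}. So a $(k,n)$-simplex of $\D$ yields a functor on $(\Delta_{/[k]})\op\times[n]\op$. It descends to $[k]\times[n]\op$, naturally in $[k]$ and $[n]$. This defines a double functor, and by \cite[Theorem 1.1]{RS} it extends $\V^{(-)}$ to a functor from $\Span(\D)$ to $\V$-linear stable categories. We obtain
\begin{equation}\label{eq:kappa}
\kappa\colon\Span(\D)\to\Mod_{\K(\V)},\qquad\kappa(X)=\K(\V^X).
\end{equation}
The functor $\kappa$ is not a homology theory, but its linearization is easy to find.

\begin{lemma}\label{lem:linK}
The canonical map $\K(\C)\to\Lambda\K(\C^{(-)})$ is an equivalence.
\end{lemma}

\begin{proof}
Let $N$ be the cofibre of $\Sigma^\infty_+\Hom_\cP((*,*),-)\to\Sigma^\infty_+\Hom_\cP(*,-)$. Then $N(X)=\bigoplus_{X^\circ}\bS$ and $\Lambda N\simeq\bS$. As $\C^{(*,*)}=0$, the Yoneda lemma gives a map $N\otimes\K(\C)\to\K(\C^{(-)})$. Its components are induced by the functors $x_!\colon\C\to\C^X$ for $x\in X^\circ$. Ordered by a linear extension of $X^\circ$, these functors form a semiorthogonal decomposition of $\C^X$. So the map is an equivalence by the additivity theorem.
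\end{proof}

We define $\chi$ to be the composite of $(\C^X)^\simeq\to\Omega^\infty\K(\C^X)$ with the unit of linearization.

\subsection{Euler classes}
An \emph{Euler class} with values in $M$ is a point of $\lim_{X\in\cL}\Omega^\infty(M\otimes X)$. Euler classes are corepresented by the spectrum
\[E=\colim_{X\in\cL\op}X^\vee .\]
A map $f$ is acyclic exactly if $f_!\one_X\to\one_Y$ is an equivalence, where $\one_X\in\V^X$ is the constant diagram. So the constant functor $\one$ on $\cL\times_\cP\cO$ gives an Euler class $e(X)=\chi(\one_X)$ with values in $\K(\V)$. Theorem \ref{thm:main} will be reduced to the following statement.

\begin{theorem}\label{thm:euler}
The Euler class $e$ is universal. That is, the map $E\to\K(\V)$ that classifies it is an equivalence.
\end{theorem}

\section{Analysis of the span category}\label{sec:span}

\subsection{Mapping spaces}
Let $\Corr(V,W)$ be the category of spans $V\xleftarrow{p}Z\xrightarrow{f}W$ in which $p$ is a submersion and $\partial Z=f^{-1}(\partial W)$. Its morphisms are the morphisms of $\Sub(V)$ that commute with the maps to $W$. Composition by base change makes these the morphism categories of a bicategory. A map of pairs $f\colon V\to W$ is represented there by $V\leftarrow(V,f^{-1}\partial W)\to W$.

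\begin{proposition}\label{prop:hom}
The category $\Span(\D)$ is obtained from this bicategory by realizing the morphism categories. In particular, $\Hom_{\Span(\D)}(V,W)\simeq|\Corr(V,W)|$ naturally in $(V,W)\in\cP\op\times\cP$.
\end{proposition}

\begin{proof}
An $n$-simplex of $\Q(\D)$ is a diagram $(Z_{jl})_{0\le j\le l\le n}$ of exact squares, in which the vertical maps increase $j$ and the submersions decrease $l$. Let $w\Q_n$ be the category with these objects and the following morphisms. A morphism is a natural family of maps of pairs $Z_{jl}\to Z'_{jl}$ that are identities for $j=l$ and that form exact squares with all the submersions of the two diagrams.

We claim that for each $k$ the inclusion of constant chains $\Q(\D)\to\mathrm N_kw\Q_\bullet$ is a categorical equivalence. The last term of a chain defines a retraction. Given a chain $Z^0\to\dots\to Z^k$ in $w\Q_n$ and a map $\alpha\colon[n]\to[1]$, replace $Z^t_{jl}$ by $Z^k_{jl}$ whenever $\alpha(j)=1$. The new squares are vertical composites of exact squares, so the result is again a chain in $w\Q_n$. This is a simplicial homotopy from the identity to the retraction, and it is constant on vertices. It induces a natural equivalence on the associated categories, which proves the claim. Taking the colimit over $[k]$, we see that $\Span(\D)$ is the category associated to $[n]\mapsto|w\Q_n|$.

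Let $w\Q^c_n\subset w\Q_n$ be the full subcategory of diagrams whose squares are pullbacks of posets and in which $\partial Z_{jl}$ is the preimage of $\partial Z_{ll}$. These form a simplicial subcategory whose Segal maps are equivalences, and it presents the bicategory above. For $Z\in w\Q_n$ put
\[Z^c_{jl}=Z_{j,j+1}\times_{Z_{j+1,j+1}}\dots\times_{Z_{l-1,l-1}}Z_{l-1,l},\]
with the boundary pulled back from $Z_{ll}$. This defines a functor $w\Q_n\to w\Q^c_n$.

The canonical map $Z\to Z^c$ is a morphism of $w\Q_n$. Indeed, it suffices to check exactness for the submersions $Z_{j,l+1}\to Z_{jl}$. There it follows from the exact square that they form with $Z_{l,l+1}\to Z_{ll}$, since enlarging a boundary is an acyclic map. Hence $|w\Q^c_n|\simeq|w\Q_n|$. Finally, $|w\Q^c_\bullet|$ is a Segal space, and completion does not change its mapping spaces.
\end{proof}

\subsection{Transfers on the linearization}

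\begin{proposition}\label{prop:glue}
There is an equivalence $\Lambda\Hom_{\Span(\D)}(V,i(-))\simeq E\otimes V^\vee$, natural in $V\in\cP\op$.
\end{proposition}

\begin{proof}
The functor $\Sub(V)\to\int\Corr(V,-)$ given by $Z\mapsto(V\leftarrow Z=Z)$ is left adjoint to the functor that remembers only the submersion. By Proposition \ref{prop:hom} and \eqref{eq:coend}, the maps $W^\vee\to Z^\vee$ therefore identify the left hand side with
\[\colim_{Z\in\Sub(V)\op}Z^\vee\;\simeq\;\colim_{Z\in\Sub(V)\op}\ \lim_{v\in V\op}Z_v^\vee\;\simeq\;\lim_{v\in V\op}\ \colim_{Z\in\Sub(V)\op}Z_v^\vee .\]
Here we applied \ref{P2} to $Z$ and $\partial Z$, and used that the limit is finite.

Give $\{v\}$ the boundary induced from $V$, so that $V^\vee\simeq\lim_v\{v\}^\vee$. The structure maps $Z_v^\vee\to E$ define a map from the diagram $v\mapsto\colim_ZZ_v^\vee$ to the constant diagram $E$. The source vanishes on $\partial V$, so this map lifts uniquely to
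\[\colim_{Z\in\Sub(V)\op}Z_v^\vee\longrightarrow E\otimes\{v\}^\vee .\]
All of this is compatible with base change in $V$, because $(f^*Z)_{v'}=Z_{f(v')}$.

It remains to show that the last map is an equivalence for $v\in V^\circ$. This holds because evaluation $\Sub(V)\to\cL$ at $v$ is a left adjoint. Its right adjoint sends $Y$ to the functor with value $Y$ on $V_{\le v}\subset V^\circ$ and with the terminal value $(*,*)$ elsewhere.
\end{proof}

\begin{corollary}\label{cor:loc}
The inclusion $\Htr\subset\Fun(\Span(\D),\Sp)$ has a left adjoint $L$, and the unit induces an equivalence $\Lambda(i^*F)\simeq(LF)(*)$ for every $F$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:homology}, the homology theories form the right orthogonal of the presentable subcategory $\ker\Lambda$. So $\Htr$ is the right orthogonal of $i_!(\ker\Lambda)$. Hence $L$ exists, and the fibre of $F\to LF$ lies in the localizing subcategory generated by $i_!(\ker\Lambda)$.

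The functors $\Lambda i^*i_!$ and $E\otimes\Lambda$ preserve colimits. They agree on corepresentables by Proposition \ref{prop:glue}, so they are equivalent. It follows that $\Lambda i^*$ annihilates that fibre, and so $\Lambda i^*F\simeq\Lambda i^*LF\simeq(LF)(*)$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:add}

Put $I_a=(I,\{b\})$, $I_b=(I,\{a\})$ and $I_m=(I,\{a,b\})$. These pairs model two half-open intervals that cover a closed one, and their intersection. The next lemma is the source of all additivity statements below.

\begin{lemma}\label{lem:local}
Let $\Phi,\Psi\colon\cP\to\An$ be functors and let $\mu\colon\Phi\to\Psi(-\times I_m)$ be a natural transformation. Let $a_0,a_1$ be lifts of $\mu$ to $\Psi(-\times I_a)$, and let $b_0,b_1$ be lifts of $\mu$ to $\Psi(-\times I_b)$. For $s,t\in\{0,1\}$, suppose that $\gamma_{st}\colon\Phi\to\Psi(-\times I)$ lifts
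\[(a_s,b_t)\colon\Phi\to\Psi(-\times I_a)\times_{\Psi(-\times I_m)}\Psi(-\times I_b).\]
Then $\sum_{s,t}(-1)^{s+t}\Lambda(\pr_*\gamma_{st})=0$ in $\pi_0\Hom(\Lambda\Phi,\Lambda\Psi)$, where $\pr\colon X\times I\to X$ is the projection.
\end{lemma}

\begin{proof}
For a pair $T$ let $H(T)=\Hom(\Lambda\Phi,\Lambda\Psi\otimes T)$. The unit of linearization sends transformations $\Phi\to\Psi(-\times T)$ to points of $H(T)$, naturally in $T$. The square formed by $I,I_a,I_b,I_m$ realizes to the pushout square formed by $S^0,*,*,S^1$. So $H(I_a)$ and $H(I_b)$ are contractible, and
\[H(*)\simeq H(I)\simeq H(I_a)\times_{H(I_m)}H(I_b)\simeq\Omega H(I_m).\]
Each of the lifts $a_s,b_t$ determines a path from $0$ to $\mu$ in $H(I_m)$. The map $\Lambda(\pr_*\gamma_{st})$ corresponds to the loop $a_sb_t^{-1}$. The alternating sum of these four loops vanishes in the abelian group $\pi_1H(I_m)$.
\end{proof}

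\begin{proof}[Proof of Theorem \ref{thm:linear}]
Put $G(\C)=\Lambda((\C^{(-)})^\simeq)$. We have to show that $\chi$ induces an equivalence $G(\C)\to\K(\C)$. Since $\Lambda(*)=0$, the functor $G$ sends zero functors to zero maps. For the same reason we may compute $G$ with $\Sigma^\infty$ in place of $\Sigma^\infty_+$.

Let $F_a\leftarrow F_m\to F_b$ be a span of exact functors $\C'\to\C$, with pushout $F$. Under the identification $\C^{X\times T}\simeq(\C^T)^X$, the span defines a transformation $\gamma_{11}\colon(\C'^X)^\simeq\to(\C^{X\times I})^\simeq$. Its images over $I_a$, $I_b$ and $I_m$ are given by the left leg, the right leg and the middle term. Replacing one or both legs by the identity of $F_m$ gives the other $\gamma_{st}$. Lemma \ref{lem:local} yields
\[G(F)+G(F_m)=G(F_a)+G(F_b).\]
Taking $F_a=0$ shows that $G$ is additive on cofibre sequences of exact functors.

Let $q_1,\dots,q_n\colon\oS_n\C\to\C$ be the successive quotients, and let $j_1,\dots,j_n$ be their standard sections. Then $q_kj_l=0$ for $k\ne l$, and the identity of $\oS_n\C$ has a filtration with quotients $j_kq_k$. So the $q_k$ induce an equivalence $G(\oS_n\C)\simeq G(\C)^n$. It follows that the inclusion of the $1$-skeleton is an equivalence $\Sigma G(\C)\simeq|G(\oS_\bullet\C)|$.

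The $\oS$-construction commutes with $(-)^X$. Hence $\Lambda$ inverts every map in the sequence
\[\Sigma^\infty(\C^X)^\simeq\to\Sigma^{-1}\Sigma^\infty|(\oS_\bullet\C^X)^\simeq|\to\Sigma^{-2}\Sigma^\infty|(\oS_\bullet\oS_\bullet\C^X)^\simeq|\to\cdots .\]
Its colimit is $\K(\C^X)$, and Lemma \ref{lem:linK} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:euler} and \ref{thm:main}}\label{sec:euler}

\subsection{Retractive posets}
Following Thomason \cite{Tho2}, we call $(Z,B)$ a \emph{Dwyer pair} if $B$ is an upward closed subset of the poset $Z$ and each $B_{\ge z}$ is empty or has a least element $\alpha(z)$. For a map $g\colon B\to B'$, the pushout $Z\cup_BB'$ in posets is $(Z\setminus B)\sqcup B'$, where $z\le b'$ if $\alpha(z)$ is defined and $g\alpha(z)\le b'$. Together with $B'$ it is again a Dwyer pair.

\begin{lemma}\label{lem:dwyer}
This pushout realizes to a homotopy pushout. If $u\colon Z\to Z'$ is an acyclic map between Dwyer pairs under $B$, then $Z\cup_BB'\to Z'\cup_BB'$ is acyclic.
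\end{lemma}

\begin{proof}
Cover $Z$ by $Z\setminus B$ and the domain of $\alpha$. Both are downward closed, and $\alpha$ is left adjoint to the inclusion of $B$ into its domain. The pushout has a cover of the same kind, with the same first member and the same intersection. So the first claim follows from \ref{P3}.

For the second claim, the slices at the points of $Z'\setminus B$ are unchanged. For $b'\in B'$, let $B_0=B_{/b'}$, let $Z_0'$ be the downward closure of $B_0$ in $Z'$, and let $Z_0=u^{-1}Z'_0$. The slice at $b'$ is $Z_0\cup_{B_0}B'_{\le b'}$. The functor $C$ inverts $Z_0\to Z'_0$ by \ref{P1}, and it inverts the right adjoint $B_0\to Z'_0$. So it inverts $B_0\to Z_0$, and the slice is acyclic by the first claim.
\end{proof}

For a pair $X$ with interior $U$, let $\R(X)$ be the category of Dwyer pairs $(Z,U)$ equipped with a retraction $r\colon Z\to U$. Morphisms are maps over and under $U$, and $0=U$ is a zero object. For $f\colon X\to Y$, we define $f_*Z$ by first restricting to $f^{-1}(Y^\circ)$ and then pushing out to $Y^\circ$. This makes $\R$ a functor on $\cP$. Using the slices of $r$, we associate to $Z$ the diagram
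\[[Z]\in\V^X,\qquad [Z](y)=\cofib\bigl(C(U_{\le y})\to C(Z_{/y})\bigr).\]
The formula is functorial on $(\int\R)\times_\cP\cO$, and $f_![Z]\simeq[f_*Z]$ by \ref{P1} and Lemma \ref{lem:dwyer}.

Let $a\R(X)$ be the wide subcategory of acyclic maps. Let $h\R(X)$ be the wide subcategory of maps inverted by $[-]$, which we call \emph{$h$-equivalences}. Both are subfunctors of $\R$, by Lemma \ref{lem:dwyer} and the last equivalence, and $a\R\subset h\R$ by \ref{P1}.

The rule $X\mapsto(X,X^\circ\sqcup X^\circ)$ defines a functor $\cL\to\int a\R$, and $[X^\circ\sqcup X^\circ]\simeq\one_X$ naturally. So the map of Theorem \ref{thm:euler} factors as
\begin{equation}\label{eq:chain}
E\longrightarrow\Lambda(a\R)\longrightarrow\Lambda(h\R)\longrightarrow\Lambda\bigl((\V^{(-)})^\simeq\bigr)\longrightarrow\K(\V).
\end{equation}
The last map is an equivalence by Theorem \ref{thm:linear}. We treat the other three in turn.

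\begin{proposition}\label{prop:first}
The map $E\to\Lambda(a\R)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $T(X)$ be the following category. An object is a Dwyer pair $(Z,B)$ with an order-preserving map $r\colon Z\to X$. A morphism is a map $(Z,B)\to(Z',B')$ over $X$ such that $Z\cup_BB'\to Z'$ has acyclic slices at all points over $X^\circ$. Morphisms compose by Lemma \ref{lem:dwyer}, and $T$ is a functor on $\cP$ by composition with $r$.

Restricting to $X^\circ$ and then pushing out the subposet along $r$ defines a transformation $T\to a\R$. For fixed $X$ it has an evident section. The inclusion of the restriction and the map to the pushout connect the other composite to the identity. So $|T|\simeq|a\R|$.

Let $\T\subset\int T$ be the full subcategory where $r$ is the identity. Its objects are pairs $Z$ together with a Dwyer subposet $B$. The inclusion is a left adjoint: the right adjoint equips $Z$ with the boundary $r^{-1}\partial X$. Thus $\Lambda(a\R)\simeq\colim_{\T\op}Z^\vee$, and the map in question is induced by the functor $j\colon\cL\to\T$ that takes $B=\emptyset$.

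Let $q\colon\T\to\cL$ be the functor that adds $B$ to the boundary of $Z$. Give $B$ the boundary $B\cap\partial Z$. By \ref{P3} there is a natural cofibre sequence
\[q(Z,B)^\vee\longrightarrow Z^\vee\longrightarrow B^\vee .\]
We have $qj=\id$. There are also natural morphisms
\[(Z,B)\to(q(Z,B),B)\leftarrow jq(Z,B)\]
in $\T$, which $q$ sends to identities. So $j$ induces an equivalence $E\simeq\colim_{\T\op}q(Z,B)^\vee$.

It remains to show that $\colim_{\T\op}B^\vee=0$. The functor $\T\to\cP$ given by $(Z,B)\mapsto B$ is a cocartesian fibration. Transport along $B\to B'$ is the pushout, with boundary $(\partial Z\setminus B)\sqcup\partial B'$. In the fibre over $B$ we have the natural zigzag
\[Z\longleftarrow\textstyle\int(B=B\to Z)\longrightarrow\int(B=B\to *).\]
In the last two terms, the Dwyer subposet is the copy of $B$ over $a$. The middle term has the boundary pulled back from $Z$. The boundary of the last term consists of both copies of $\partial B$ and the point $*$. The left map has contractible slices by \ref{P2}. The slices of the right map at interior points have greatest elements.

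So the fibres of $\T\to\cP$ are weakly contractible, and $\T\op\to\cP\op$ is cofinal. Hence $\colim_{\T\op}B^\vee\simeq\emptyset^\vee=0$.
\end{proof}

\subsection{From acyclic maps to $h$-equivalences}
To apply Lemma \ref{lem:local} we need a double mapping cylinder that respects the Dwyer condition.

\begin{lemma}\label{lem:cyl}
To a span $Z_\bullet=(Z_a\leftarrow Z_m\to Z_b)$ in $\R(X)$ one can associate an object $\gamma(Z_\bullet)\in\R(X\times I)$, naturally in $Z_\bullet$ and $X$, with the following properties. Write $\Pi(Z_\bullet)=\pr_*\gamma(Z_\bullet)$.
\begin{enumerate}
\item The restrictions of $\gamma(Z_\bullet)$ over $I_a$, $I_b$ and $I_m$ depend only on the left leg, the right leg and $Z_m$, respectively.
\item The functor $\gamma$ sends levelwise acyclic maps to acyclic maps, and levelwise $h$-equivalences to $h$-equivalences.
\item For $y\in X^\circ$, the space $|\Pi(Z_\bullet)_{/y}|$ is naturally the homotopy pushout of the span $|(Z_\bullet)_{/y}|$.
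\item If one leg is an identity, there is a natural acyclic map from $\Pi(Z_\bullet)$ to the target of the other leg.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=X^\circ$, and let $g$ and $g'$ be the left and right legs. Call $g'$ \emph{tight} if $g'(z)\le y$ implies $z\le y$, for all $z\in Z_m$ and $y\in U$.

Suppose first that $g'$ is tight. Let $G=\int Z_\bullet$, and let $M(Z_\bullet)$ be the quotient poset in which $U\times I$ is collapsed to $U$. In this quotient, an element $z\in Z_m$ lies below $y\in U$ exactly if $g(z)\le y$. So $M(Z_\bullet)$ is an object of $\R(X)$.

The quotient map $G\to M(Z_\bullet)$ has contractible slices. Outside $U$ they have greatest elements. The slice at $y\in U$ is $G_{\le(a,y)}\cup G_{\le(b,y)}$, and by tightness the intersection of these two sets is $G_{\le(m,y)}$.

A levelwise acyclic map of spans induces an acyclic map of Grothendieck constructions. Indeed, by \ref{P2} its slice at $(j,z)$ is equivalent to the slice at $z$ of the map in level $j$. By \eqref{eq:cancel}, the induced map on $M$ is then acyclic as well.

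For an arbitrary map $g$ put $\Cyl(g)=M(Z_a\leftarrow Z_m=Z_m)$. The inclusion $Z_m\to\Cyl(g)$ at $b$ is tight. The projection $\Cyl(g)\to Z_a$ has contractible slices: by \ref{P2} this holds for its composite with the quotient map, and then \ref{P1} applies. Now define
\[\gamma(Z_\bullet)=\textstyle\int\bigl(\Cyl(g)\leftarrow Z_m\to\Cyl(g')\bigr).\]
Both legs are tight, so this forms a Dwyer pair with $U\times I$. Its pushforward $\Pi(Z_\bullet)$ is $M$ of the same span. These constructions commute with restriction and with pushout of $U$, so they are natural in $X$.

Property (1) is clear, and (2) and (3) follow from the statements above and \ref{P2}. For (4), with $g'=\id$, take the composite $\Pi(Z_\bullet)\to M(Z_\bullet)=\Cyl(g)\to Z_a$. The other case is symmetric.
\end{proof}

Let $N_n(X)$ be the category whose objects are chains $Z^0\to\dots\to Z^n$ of $h$-equivalences in $\R(X)$, and whose morphisms are the levelwise acyclic maps. Let $\Psi$ be either $N_n$ or $h\R$. Suppose that $F_a\leftarrow F_m\to F_b$ is a span of natural endofunctors of $\Psi$, whose legs may be arbitrary natural maps in $\R$. Apply $\gamma$ levelwise to this span, and to the three spans obtained by replacing legs with identities. Lemmas \ref{lem:local} and \ref{lem:cyl} give
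\begin{equation}\label{eq:MV}
\Lambda\Pi(F_\bullet)+\Lambda F_m=\Lambda F_a+\Lambda F_b\qquad\text{in }\pi_0\End(\Lambda\Psi).
\end{equation}

\begin{proposition}\label{prop:second}
The map $\Lambda(a\R)\to\Lambda(h\R)$ is an equivalence.
\end{proposition}

\begin{proof}
The categories $N_\bullet(X)$ form the double category of commutative squares with acyclic maps in one direction and $h$-equivalences in the other. By the swallowing lemma \cite[Lemma 1.6.5]{Wal}, its realization is naturally $|h\R(X)|$. Since $N_0=a\R$, it suffices to show that $\Lambda$ inverts the inclusion of constant chains $c\colon N_0\to N_n$. The first term of a chain defines a retraction $\rho$ of $c$.

Apply \eqref{eq:MV} to the span $0\leftarrow c\rho\to\id$. By Lemma \ref{lem:cyl}(3), the resulting functor $\Pi$ takes values in the subfunctor of chains of objects $Z$ with $[Z]\simeq0$. This condition says that $Z\to0$ is acyclic. So each value of the subfunctor has a terminal object, and its linearization is $\Lambda(*)=0$. Therefore \eqref{eq:MV} reads $\Lambda(c\rho)=\id$.
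\end{proof}

\subsection{From $h$-equivalences to diagrams}
Put $\Sigma Z=\Pi(0\leftarrow Z\to0)$. By Lemma \ref{lem:cyl}(3), this suspends the spaces $|Z_{/y}|$. In particular $[\Sigma Z]\simeq\Sigma[Z]$ naturally.

\begin{lemma}\label{lem:approx}
Let $Z\in\R(X)$ and let $[Z]\to G$ be a map in $\V^X$. For some $n$ there are a map $\Sigma^nZ\to Z'$ in $\R(X)$ and an equivalence $[Z']\simeq\Sigma^nG$ under $\Sigma^n[Z]$.
\end{lemma}

\begin{proof}
Let $F$ be the fibre of $[Z]\to G$. Fix a linear extension of $X^\circ$, and let $y$ be the first element with $T=F(y)\neq0$. The cofibre of $y_!T\to[Z]$ maps to $G$, and the fibre of this map vanishes at $y$ and at all earlier elements. By induction it suffices to realize this cofibre, after suspension, by a map in $\R(X)$.

After replacing $T$ by an equivalent object of $\V$, the map $T\to[Z](y)$ comes from a map of finite spectra. After suspending $Z$, it comes from a map of finite pointed spaces into $|Z_{/y}|$. By simplicial approximation we may represent this by a map of posets $S\to Z_{/y}$.

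Let $Z'=\int(Z\leftarrow S\to*)$, with the retraction that sends $*$ to $y$ and factors through $Z$ on $S$. This is an object of $\R(X)$. Its slice at $u$ is the mapping cone of $S\to Z_{/u}$ if $u\ge y$, and it is equivalent to $Z_{/u}$ otherwise. So $[Z']$ is the required cofibre.
\end{proof}

\begin{proposition}\label{prop:third}
The map $\Lambda(h\R)\to\Lambda((\V^{(-)})^\simeq)$ is an equivalence.
\end{proposition}

\begin{proof}
By \eqref{eq:MV}, suspension acts on $\Lambda(h\R)$ by $-1$. It is also invertible on $\V^X$. So it suffices to show that for each $X$ the map
\[\colim_\Sigma|h\R(X)|\longrightarrow\colim_\Sigma(\V^X)^\simeq\]
is an equivalence. Let $\mathcal K(G)$ be the category of objects $Z\in h\R(X)$ equipped with an equivalence $[Z]\simeq G$. The fibre of our map over $G$ is $\colim_n|\mathcal K(\Sigma^nG)|$. It is nonempty by Lemma \ref{lem:approx}, applied to $Z=0$.

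We now argue as in the proof of Waldhausen's approximation theorem. By simplicial approximation, every map from a sphere to $|\mathcal K(G)|$ is represented by a functor $Z_\bullet\colon J\to\mathcal K(G)$ on a finite poset. We have to show that such a functor becomes nullhomotopic after suspension. For $J'\subset J$ put
\[H(J')=\textstyle\int\bigl(\int_{J'}Z_\bullet\longleftarrow X^\circ\times J'\longrightarrow X^\circ\bigr).\]
With the right hand copy of $X^\circ$ as its base, this is an object of $\R(X)$. By \ref{P2} we have $[H(J')]\simeq\colim_{J'}[Z_j]$. There are natural maps
\[Z_j\longleftarrow H(J_{\le j})\longrightarrow H(J),\]
which are compatible with the induced maps to $G$, and the left one is an $h$-equivalence.

Apply Lemma \ref{lem:approx} to $[H(J)]\to G$. We obtain a natural zigzag $\Sigma^nZ_j\leftarrow\Sigma^nH(J_{\le j})\to Z'$ in $\mathcal K(\Sigma^nG)$, whose last term is constant.
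\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
All four maps in \eqref{eq:chain} are equivalences, by Propositions \ref{prop:first}, \ref{prop:second} and \ref{prop:third} and Theorem \ref{thm:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $R=\K(\V)$. With $\kappa$ from \eqref{eq:kappa}, define a colimit-preserving functor
\[\Theta\colon\Mod_R\to\Htr,\qquad\Theta(M)=L(\kappa\otimes_RM).\]
By Corollary \ref{cor:loc} and Lemma \ref{lem:linK}, the unit of $L$ gives a natural equivalence of spectra $M\simeq\Theta(M)(*)$.

Evaluation at the point is conservative on $\Htr$, and it is corepresented by
\[u=L\bigl(\Sigma^\infty_+\Hom_{\Span(\D)}(*,-)\bigr).\]
We claim that the map $u\to\Theta(R)$ corresponding to $1\in\pi_0R$ is an equivalence. We check this at the point. By Corollary \ref{cor:loc} and Proposition \ref{prop:glue} we have $u(*)\simeq E$. This equivalence is induced by the point of $\lim_{Z\in\cL}|\Corr(*,Z)|$ given by the spans $*\leftarrow Z=Z$.

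A second point of this limit is obtained by applying the unit $\D\to\Sq(\Span\D)^{\mathrm{op}_2}$ to the submersions $Z\to*$ and to the exact squares between them. The two points agree. Indeed, both lie in the components of the spans $*\leftarrow Z=Z$. By \eqref{eq:cancel}, such a component consists of the spans with acyclic right leg, so it has a terminal object and is contractible.

By the construction in Section \ref{sec:diagrams}, acting with the second point on $\one\in\V$ gives the family of constant diagrams $\one_Z$. So $u(*)\to\Theta(R)(*)$ is the map $E\to R$ that classifies $e$. It is an equivalence by Theorem \ref{thm:euler}, which proves the claim.

It follows that $\Theta$ induces an equivalence on mapping spectra out of $R$. Since $R$ generates $\Mod_R$ and $\Theta$ preserves colimits, $\Theta$ is fully faithful. Its right adjoint lifts evaluation at the point, so it is conservative. Hence $\Theta$ is an equivalence.

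Finally, $\V=\Spf$ for $\A=0$. If $\A$ consists of the rationally trivial finite spectra, then $\V$ is the category of perfect complexes over $\bQ$.
\end{proof}

\section{Consequences for transfers and characteristic classes}\label{sec:app}

\subsection{An index theorem}
The proof also applies to functors on spans that are not homology theories.

\begin{corollary}
For every functor $F\colon\Span(\D)\to\Sp$, the spectrum $\Lambda(i^*F)$ is canonically a $\K(\V)$-module. The map $F(X)\to\Lambda(i^*F)\otimes X$ commutes coherently with all transfers and their composites. On the target, the transfer along $X\to*$ is multiplication by $e(X)$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:loc} the map is the unit $F\to LF$, and $LF\simeq\Theta(\Lambda i^*F)$ by Theorem \ref{thm:main}. The last claim holds because the transfer $\kappa(*)\to\kappa(X)$ is the $\K(\V)$-linear map sending $1$ to the class of $\one_X$.
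\end{proof}

\subsection{Existence and uniqueness of transfers}

\begin{corollary}
The space of extensions of the homology theory $M\otimes-$ to $\Span(\D)$ is the space of $E_1$-ring maps $\K(\V)\to\End(M)$. In particular:
\begin{enumerate}
\item For integral acyclicity, every homology theory admits transfers. For ordinary homology, the space of choices is contractible.
\item For rational acyclicity, $M$ admits transfers only if its Morava $K$-theories of height at least $2$ vanish. So stable homotopy admits none.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement describes the module structures on a fixed spectrum. For (1), use the ring map $\K(\bS)\to\mathrm{THH}(\bS)=\bS$ given by the trace \cite{BGT2}. For an Eilenberg--Mac Lane spectrum $M$, the connective cover of $\End(M)$ is discrete, while $\K(\bS)$ is connective with $\pi_0=\mathbb Z$. Statement (2) follows from Mitchell's theorem \cite{Mit} that these Morava $K$-theories vanish on $\K(\mathbb Z)$, and hence on all its modules.
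\end{proof}

\subsection{Rational Euler classes}

\begin{corollary}
For integral acyclicity, the group of homotopy classes of Euler classes with values in $\Sigma^nH\bQ$ is $\bQ$ for $n=0$ and for $n=5,9,13,\dots$. It is zero for all other integers $n$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:euler} the group is $H^n(\K(\bS);\bQ)$. The map $\K(\bS)\to\K(\mathbb Z)$ is a rational equivalence \cite{Wal2}, and the rational homotopy groups of $\K(\mathbb Z)$ were computed by Borel \cite{Bor}.
\end{proof}

\end{document}
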